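\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ct}{\mathcal{T}}

\begin{document}

\begin{center}
{\LARGE\bf Parabolic SPDEs with coloured noise:\\[2mm]
A short proof of solvability and regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract:} We give a short proof of the theorem of Ferrante and Sanz-Sol\'e on existence, uniqueness and H\"older continuity for parabolic SPDEs on $\R^d$ with random coefficients and spatially correlated Gaussian noise. The general $L_p$-theory of SPDEs is not used. Its basic inequality is derived from Burkholder's inequality and the one-dimensional maximal theorem, and a single large parameter controls both the variable coefficients and the nonlinearities.

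\section{Introduction}

Two frameworks are in common use for parabolic stochastic partial differential equations (SPDEs) with a spatially correlated noise. The first integrates the fundamental solution against a martingale measure (\cite{walsh}, \cite{dalang}). It yields H\"older continuous random fields when the differential operator is deterministic (see \cite{ds}). The second is Krylov's $L_p$-theory \cite{k99}, which works with weak solutions in fractional Sobolev spaces and admits random coefficients.

Ferrante and Sanz-Sol\'e brought coloured noise into the second framework. Their main result, Theorem 6 of \cite{fs}, assumes that the Bessel kernel of order $2\eta$ is integrable with respect to the covariance measure of the noise. It provides a unique solution with $1-\eta$ spatial derivatives in $L_p$, a maximal regularity estimate, and H\"older continuous trajectories. The proof verifies the hypotheses of Theorem 5.1 of \cite{k99} and then applies the embedding Theorem 7.2 of the same work. The extension in \cite{choihan} also builds on \cite{k99}.

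Most of the work lies in these quoted theorems. They depend on multiplier and localization theorems for Sobolev spaces of arbitrary order and, above all, on Krylov's parabolic Littlewood--Paley inequality \cite{k94}. The proofs of that inequality known to us use BMO or sharp function estimates (\cite{k94}, \cite{kk}), or the $H^\infty$-calculus and $R$-boundedness (\cite{nvw}; see \cite{pv} for random coefficients). The inequality cannot be bypassed. When the covariance measure is Lebesgue measure, the noise is a single Brownian motion, and the theorem of \cite{fs} contains the scalar inequality.

This paper proves the theorem without any result on SPDEs or on equations with variable coefficients. Three observations make this short. First, a comparison of two Gaussian kernels bounds Krylov's square function by time averages of Meyer's square function, which Burkholder's inequality controls. Second, the operator $(\lambda-\Delta)^{-(1+\eta)/2}$ commutes with the leading coefficients up to an error of order $\lambda^{-1/2}$. Hence the coefficients can be frozen in $L_p$, where localization is just Fubini's theorem, and the same large $\lambda$ turns the nonlinear problem into a contraction in $L_p$. Third, H\"older continuity follows from one splitting of the time increments.

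Several ingredients are borrowed. The martingale bound for the square function goes back to Meyer \cite{meyer} (see \cite{bo} for the heat semigroup). Duality with the maximal function in time is used in Section 3 of \cite{nvw}. The random translation that removes time-dependent coefficients is due to Krylov (see \cite{kp}). Freezing coefficients with a large parameter is classical \cite{k08}, and subtracting the solution of the stochastic heat equation is the device of \cite{k99}. Lemma \ref{noise} is the estimate of Lemma 3 in \cite{fs}, which we reprove. Our contribution is the short passage from Meyer's inequality to Krylov's, and the arrangement of the rest around one commutator estimate.

Section 2 lists the classical facts we use, Section 3 treats linear equations, and Section 4 proves the theorem. We allow every $\eta\in(0,1)$, where \cite{fs} takes $\eta\in(\frac12,1)$. Two conditions used implicitly in \cite{fs} are stated explicitly, and Remarks \ref{remalpha} and \ref{remtau} show that they cannot be dropped. We do not discuss the comparison with mild solutions at the end of \cite{fs}.

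\section{Preliminaries and notation}

Fix $p\in[2,\infty)$, $\eta\in(0,1)$, $T<\infty$ and a filtered probability space satisfying the usual conditions. We write $\cp$ for the predictable $\sigma$-field, and $\tau\le T$ is a stopping time. Repeated indices are summed. The symbols $D_i$, $D_{ij}$, $D$, $D^2$ denote derivatives in $x$, and $(\cdot,\cdot)$ is the distributional pairing.

Let $\Gamma$ be a non-negative, non-negative definite tempered measure on $\R^d$. Let $\ch$ be the Hilbert space generated by $\cc_0^\infty(\R^d)$ with
\[
\langle\phi,\psi\rangle_\ch=\int\Gamma(dy)\int dz\,\phi(z)\psi(z-y),
\]
and let $\{e_k\}\subset\cc_0^\infty$ be an orthonormal basis. The Gaussian noise $F$, white in time with spatial covariance $\Gamma$, defines independent $(\cf_t)$-Brownian motions $W^k_t=\int_0^t\int e_k(x)F(ds,dx)$. The functions $v_k=\Gamma*e_k$ are bounded, being Fourier transforms of finite measures, and $\langle\phi,e_k\rangle_\ch=(\phi,v_k)$. As in \cite{fs}, a term $\psi\,F(dt,x)$ in an equation means $\psi v_k\,dW^k_t$. We have
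\begin{equation}\label{bessel}
\sum_k(\phi,v_k)^2\le\int\Gamma(dy)\int dz\,|\phi(z)\phi(z-y)|,\qquad\phi\in L_1 .
\end{equation}
Indeed, for test functions Parseval's identity gives equality without the absolute values. Mollification and Fatou's lemma give (\ref{bessel}) for bounded $\phi$ with compact support, and truncation gives the general case.

Let $P_t=e^{t\Delta}$, with Gaussian kernel $G_t$. For a parameter $\lambda\ge1$ put
\[
\Lambda=(\lambda-\Delta)^{1/2},\qquad S_t=e^{-\lambda t}P_t .
\]
\emph{Until $\lambda$ is fixed in Section 4, the constants $C$ do not depend on it.} For $0<n<2$, and with constants $c_n,c_n'>0$,
\begin{equation}\label{powers}
\Lambda^{-n}=c_n\int_0^\infty t^{\frac n2-1}S_t\,dt,\qquad
\Lambda^{n}=c_n'\int_0^\infty t^{-\frac n2-1}(1-S_t)\,dt .
\end{equation}
Thus $\Lambda^{-n}$ has a positive even kernel of mass $\lambda^{-n/2}$. It is dominated by the kernel for $\lambda=1$, which is the Bessel kernel $R_{n,d}$. In operator norm on $L_q$, $1\le q\le\infty$, we have $\|\partial_tS_t\|\le C/t$, and so $\|(1-S_r)S_t\|\le C\min(1,r/t)$. Therefore
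\begin{equation}\label{smooth}
\|\Lambda^{-n}\|_{q\to q}\le\lambda^{-n/2},\qquad\|\Lambda^nS_t\|_{q\to q}\le Ct^{-n/2}.
\end{equation}

The Marcinkiewicz multiplier theorem (\cite{stein}, Chapter IV) says that a symbol $M$ on $\R^N$ with $|\xi^\beta\partial^\beta M|\le A$ for all $\beta\in\{0,1\}^N$ acts on $L_q$, $1<q<\infty$, with norm at most $C(N,q)A$. For $\delta>0$, we apply it to $\xi_j(\lambda+|\xi|^2)^{-1/2}$ and to $(\lambda+|\xi|^2)/(i\xi_0+\lambda+\delta|\xi|^2)$. This gives
\begin{gather}
\|D_j\Lambda^{-1}\|_{q\to q}\le C,\label{riesz}\\
\Big\|\Lambda^2\int_0^te^{-\lambda(t-s)}P_{\delta(t-s)}\Phi(s)\,ds\Big\|_{L_p(\R_+\times\R^d)}\le C\|\Phi\|_{L_p(\R_+\times\R^d)}.\label{heat}
\end{gather}

The space $H_p^n$ has norm $\|u\|_{n,p}=\|(1-\Delta)^{n/2}u\|_p$. By the same theorem, $\|\Lambda^nu\|_p$ is an equivalent norm for each fixed $\lambda$, also for $l_2$-valued $u$. We write $\HH_p^n(\tau)$ and $\HH_p^n(\tau,l_2)$ for the spaces of predictable processes in $L_p$ on $\{0<t\le\tau\}$ with values in $H_p^n$ and $H_p^n(l_2)$. On them, and on initial data, we use the equivalent norms
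\[
[u]_n=\Big(E\int_0^\tau\|\Lambda^nu(t)\|_p^p\,dt\Big)^{1/p},\qquad
[u_0]=\big(E\|\Lambda^{1-\eta-2/p}u_0\|_p^p\big)^{1/p}.
\]

For a continuous martingale $M$ in $\R^N$ with $M_0=0$, the quantities $E\langle M\rangle_t^{p/2}$, $E|M_t|^p$ and $E\sup_{s\le t}|M_s|^p$ are comparable, with constants depending only on $p$. We call this Burkholder's inequality. Applied at each $x$, and combined with H\"older's inequality, it gives
\begin{equation}\label{bdg}
E\sup_{t\le s\le t+r}\Big\|\int_t^sg^k\,dW^k\Big\|_{n,p}^p\le Cr^{\frac p2-1}E\int_t^{t+r}\|g(s)\|_{n,p}^p\,ds .
\end{equation}

\begin{definition}[\cite{k99}]
A process $u\in\HH_p^n(\tau)$ belongs to $\ch_p^n(\tau)$ if $u(0)\in L_p(\Omega,\cf_0,H_p^{n-2/p})$ and there are $\Psi\in\HH_p^{n-2}(\tau)$ and $g\in\HH_p^{n-1}(\tau,l_2)$ such that, for each $\phi\in\cc_0^\infty$, a.s.\ for all $t\le\tau$,
\[
(u(t),\phi)=(u(0),\phi)+\int_0^t(\Psi(s),\phi)\,ds+\int_0^t(g^k(s),\phi)\,dW^k_s .
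\]
We then write $du=\Psi\,dt+g^kdW^k$. The norm of $u$ in $\ch_p^n(\tau)$ is the sum of the norms of $u$, $u(0)$, $\Psi$ and $g$ in the spaces just named.
\end{definition}

This norm dominates the one in \cite{fs}, which has $\|D^2u\|_{\HH_p^{n-2}(\tau)}$ as its first term. By (\ref{bdg}), elements of $\ch_p^n(\tau)$ have continuous paths in $H_p^{n-2}$.

We also use the Riesz--Thorin theorem, the Hardy--Littlewood maximal theorem on $\R$, and two Sobolev embeddings. The first is $H_p^\sigma\subset\cc^\gamma(\R^d)$ for $0\le\gamma<\sigma-d/p$. The second \cite{simon} holds for any Banach space $X$ and $1/p<\kappa<1$. If $u\in L_p(0,T;X)$ and
\begin{equation}\label{slobo}
\int_0^T\frac{dr}{r^{1+\kappa p}}\int_0^{T-r}\|u(t+r)-u(t)\|_X^p\,dt<\infty,
\end{equation}
then $u$ agrees a.e.\ with an element of $\cc^{\kappa-1/p}([0,T];X)$.

Finally, $B$ denotes a Brownian motion in $\R^d$ with generator $\Delta$ and $B_0=0$. It lives on an auxiliary space with expectation $E'$.

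\section{Linear equations with random coefficients}

We begin with Krylov's inequality.

\begin{lemma}\label{lp}
Let $g$ be a finite sum of functions $1_J(t)\phi(x)$, where $J$ is a bounded interval and $\phi\in\cc_0^\infty(\R^d;\R^N)$. Set
\[
Q(t,x)=\int_0^\infty|DP_rg(t-r)|^2(x)\,dr .
\]
Then $\|Q\|_{L_{p/2}(\R^{d+1})}\le C\|g\|^2_{L_p(\R^{d+1})}$, with $C$ depending only on $d$ and $p$.
\end{lemma}

\begin{proof}
Put $H_\rho(t)=P_\rho|DP_\rho g(t)|^2$ and $H=\int_0^\infty H_\rho\,d\rho$.

{\bf Step 1}: Fix $t$ and $\theta>0$, and write $\phi=g(t)$. By It\^o's formula, $s\mapsto P_{\theta-s}\phi(x+B_s)$ is a martingale on $[0,\theta]$. Burkholder's inequality gives
\[
E'\Big(\int_0^\theta|DP_\rho\phi|^2(x+B_{\theta-\rho})\,d\rho\Big)^{p/2}\le CE'|\phi(x+B_\theta)|^p .
\]
Integrate in $x$, replace $x$ by $x-B_\theta$, and move $E'$ inside the power by Jensen's inequality. Since $B_{\theta-\rho}-B_\theta$ has density $G_\rho$, we get
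\[
\int\Big(\int_0^\theta H_\rho(t,x)\,d\rho\Big)^{p/2}dx\le C\|g(t)\|_p^p .
\]
Letting $\theta\to\infty$ and integrating in $t$ yields $\|H\|_{p/2}\le C\|g\|_p^2$.

{\bf Step 2}: If $\frac r2\le\rho\le\frac{2r}3$, then $\frac\rho2\le r-\rho\le\rho$, so that $G_{r-\rho}\le2^{d/2}G_\rho$. By Jensen's inequality,
\[
|DP_rg(t)|^2\le P_{r-\rho}|DP_\rho g(t)|^2\le2^{d/2}H_\rho(t).
\]
Averaging over these $\rho$ gives $|DP_rg(t)|^2\le\frac Cr\int_{r/2}^{2r/3}H_\rho(t)\,d\rho$. Hence, for any $w\ge0$ on $\R^{d+1}$ and at each $x$,
\begin{align*}
\int Qw\,dt&=\int dt\int_0^\infty|DP_rg(t)|^2\,w(t+r)\,dr\\
&\le C\int dt\int_0^\infty d\rho\,H_\rho(t)\int_{3\rho/2}^{2\rho}\frac{w(t+r)}r\,dr\le C\int H\,w^*\,dt,
\end{align*}
where $w^*$ is the Hardy--Littlewood maximal function of $w$ in $t$. The exponent $q$ conjugate to $p/2$ lies in $(1,\infty]$, so $\|w^*\|_q\le C\|w\|_q$. Integrating in $x$, we obtain $\|Q\|_{p/2}\le C\|H\|_{p/2}$ by duality.
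\end{proof}

\begin{lemma}\label{she}
Let $u_0\in L_p(\Omega,\cf_0,H_p^{1-\eta-2/p})$ and $g\in\HH_p^{-\eta}(T,l_2)$. Then
\begin{equation}\label{z}
z(t)=S_tu_0+\int_0^tS_{t-s}g^k(s)\,dW^k_s,
\end{equation}
understood after pairing with test functions, defines $z\in\ch_p^{1-\eta}(T)$. It satisfies $dz=(\Delta-\lambda)z\,dt+g^kdW^k$ and $[z]_{1-\eta}\le C([g]_{-\eta}+[u_0])$.
\end{lemma}

\begin{proof}
Put $\psi=\Lambda^{1-\eta-2/p}u_0$ and $\hat g=\Lambda^{-\eta}g$, extended by zero outside $(0,T]$. By density and (\ref{bdg}), we may assume that $\psi$ takes finitely many values in $\cc_0^\infty$, and that $\hat g$ is a predictable step process with finitely many values in $\cc_0^\infty(\R^d;\R^N)$. Then $z$ is smooth in $x$ and satisfies the equation. We estimate the two terms of (\ref{z}) separately.

Suppose $u_0=0$. The identity $\Lambda=\lambda\Lambda^{-1}-D_j\Lambda^{-1}D_j$, with (\ref{smooth}) and (\ref{riesz}), gives $\|\Lambda\phi\|_p\le C(\lambda^{1/2}\|\phi\|_p+\|D\phi\|_p)$. Take $\phi=\Lambda^{-\eta}z(t)$ and apply Burkholder's inequality at each $(t,x)$:
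\[
[z]_{1-\eta}^p\le CE\Big\|\int_0^\infty\Big(\lambda e^{-2\lambda r}|P_r\hat g(t-r)|^2+|DP_r\hat g(t-r)|^2\Big)dr\Big\|_{L_{p/2}(\R^{d+1})}^{p/2}.
\]
Minkowski's inequality for the first term and Lemma \ref{lp} for the second bound this by $C[g]_{-\eta}^p$.

Suppose $g=0$. Consider the map $\psi\mapsto t^{1/p}\Lambda^{2/p}S_t\psi(x)$. It is bounded from $L_2$ to $L_2(dx\,dt/t)$ by Plancherel's theorem, and from $L_\infty$ to $L_\infty$ by (\ref{smooth}). The Riesz--Thorin theorem gives $\int_0^\infty\|\Lambda^{2/p}S_t\psi\|_p^p\,dt\le C\|\psi\|_p^p$. Hence $[z]_{1-\eta}\le C[u_0]$.
\end{proof}

From now on we make the following assumption. Here $\cc^{0,1}$ is the space of bounded Lipschitz functions.

\begin{description}
\item[(H1)] The functions $a^{ij},b^i$ are $\cp\otimes\cb(\R^d)$-measurable. There are $\alpha\in(1+\eta,2)$ and $K,\delta>0$ such that, for all $\omega,t,x,\xi$,
\[
\|a^{ij}(t,\cdot)\|_{\cc^\alpha}+\|b^i(t,\cdot)\|_{\cc^{0,1}}\le K,\qquad
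\delta|\xi|^2\le a^{ij}(t,x)\xi^i\xi^j\le K|\xi|^2 .
\]
\end{description}
There is no loss in taking the matrix $a$ symmetric. Products of functions and distributions are defined by $(cu,\phi)=(u,c\phi)$.

\begin{lemma}\label{comm}
Let $m=1+\eta$ and $\|c\|_{\cc^\alpha}\le K$. If $u\in H_p^{-m}$, then $cu\in H_p^{-m}$ and
\[
\|\Lambda^{-m}(cu)-c\Lambda^{-m}u\|_p\le C\lambda^{-1/2}\|\Lambda^{-m}u\|_p .
\]
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$ and $\phi\in\cc_0^\infty$. We have $c(x-y)-c(x)=-y\cdot Dc(x)+O(|y|^\alpha)$ uniformly in $x$ and $y$, and $-yG_t(y)=2tDG_t(y)$. Therefore
\[
\|P_t(c\phi)-cP_t\phi\|_q\le C\big(t\|D\phi\|_q+t^{\alpha/2}\|\phi\|_q\big).
\]
Insert this in the second formula of (\ref{powers}). The integrals converge because $m<\alpha<2$. Using (\ref{smooth}), (\ref{riesz}) and $m>1$, we get
\[
\|\Lambda^m(c\phi)-c\Lambda^m\phi\|_q\le C\big(\lambda^{\frac{m-2}2}\|D\phi\|_q+\lambda^{\frac{m-\alpha}2}\|\phi\|_q\big)\le C\lambda^{-1/2}\|\Lambda^m\phi\|_q .
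\]
So multiplication by $c$ is bounded on $H_q^m$, and $\Lambda^mc\Lambda^{-m}-c$ has norm at most $C\lambda^{-1/2}$ on $L_q$. The lemma is the adjoint statement.
\end{proof}

Set $\cl=\partial_t+\lambda-a^{ij}D_{ij}$. In the next lemma $\omega$ and $T'\le T$ are fixed, and $\|\cdot\|$ is the norm of $L_p((0,T')\times\R^d)$.

\begin{lemma}\label{apriori}
There is $\lambda_0=\lambda_0(d,p,\eta,\alpha,\delta,K)$ with the following property. If $\lambda\ge\lambda_0$, $w\in L_p(0,T';H_p^{1-\eta})$, $\partial_tw\in L_p(0,T';H_p^{-1-\eta})$ and $w(0)=0$, then
\[
\|\Lambda^{1-\eta}w\|\le C\|\Lambda^{-1-\eta}\cl w\| .
\]
\end{lemma}

\begin{proof}
{\bf Step 1}: Suppose that $a$ does not depend on $x$. Let $V$ have compact support in $x$, with $V(0)=0$ and $\partial_tV,\Lambda^2V\in L_p$. Put
\[
X_t=\int_0^t(a(s)-\delta I)^{1/2}dB_s,\qquad
Y(t)=\int_0^te^{-\lambda(t-s)}P_{\delta(t-s)}\big[(\cl V)(s,\cdot-X_s)\big]\,ds .
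\]
Then $V(t,x)=E'\,Y(t,x+X_t)$. To see this, take Fourier transforms in $x$ and use $E'e^{i\xi\cdot(X_t-X_s)}=\exp\big(-\int_s^t(a(r)-\delta I)\xi\cdot\xi\,dr\big)$. Translations preserve $L_p$ norms, so (\ref{heat}) gives $\|\Lambda^2V\|\le E'\|\Lambda^2Y\|\le C\|\cl V\|$.

{\bf Step 2}: For general $a$, let $V=\Lambda^{-1-\eta}w$. Choose a smooth $\zeta$ supported in $\{|x|\le\rho\}$, with $\|\zeta\|_p=1$ and $\|D^j\zeta\|_p\le C\rho^{-j}$ for $j=1,2$. Put $\zeta_y=\zeta(\cdot-y)$, and apply Step 1 to $\zeta_yV$ with the coefficients $a(t,y)$. Since $|a(t,x)-a(t,y)|\le C\rho$ on the support of $\zeta_y$, Leibniz's rule gives
\[
\|\zeta_y\Lambda^2V\|\le C\Big(\|\zeta_y\cl V\|+\rho\|\zeta_yD^2V\|+\big\||D\zeta_y||DV|\big\|+\big\||D^2\zeta_y|V\big\|\Big).
\]
Take $L_p$ norms in $y$. By Fubini's theorem, (\ref{smooth}) and (\ref{riesz}),
\[
\|\Lambda^2V\|\le C\|\cl V\|+C\big(\rho+\rho^{-1}\lambda^{-1/2}+\rho^{-2}\lambda^{-1}\big)\|\Lambda^2V\| .
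\]
Lemma \ref{comm}, applied to $D_{ij}w$, gives $\|\cl V\|\le\|\Lambda^{-1-\eta}\cl w\|+C\lambda^{-1/2}\|\Lambda^2V\|$. With $\rho=\lambda^{-1/4}$ we arrive at
\[
\|\Lambda^2V\|\le C\|\Lambda^{-1-\eta}\cl w\|+C\lambda^{-1/4}\|\Lambda^2V\| .
\]
For large $\lambda$ the last term is absorbed on the left.
\end{proof}

\begin{proposition}\label{linear}
Let $\lambda\ge\lambda_0$, $u_0\in L_p(\Omega,\cf_0,H_p^{1-\eta-2/p})$, $\Phi\in\HH_p^{-1-\eta}(\tau)$ and $g\in\HH_p^{-\eta}(\tau,l_2)$. The equation
\[
du=(a^{ij}D_{ij}u-\lambda u+\Phi)\,dt+g^kdW^k,\qquad u(0)=u_0,
\]
has a unique solution in $\ch_p^{1-\eta}(\tau)$. It extends to an element of $\ch_p^{1-\eta}(T)$, and
\[
[u]_{1-\eta}\le C\big([\Phi]_{-1-\eta}+[g]_{-\eta}+[u_0]\big).
\]
\end{proposition}

\begin{proof}
The difference $w$ of two solutions satisfies $\cl w=0$ on $(0,\tau(\omega))$ and $w(0)=0$, for a.e.\ $\omega$. It vanishes by Lemma \ref{apriori}.

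For existence, extend $\Phi$ and $g$ by zero, so that we may take $\tau=T$. Let $\mathcal X$ be the Banach space of $w\in\HH_p^{1-\eta}(T)$ with $\partial_tw\in\HH_p^{-1-\eta}(T)$ and $w(0)=0$. For $\theta\in[0,1]$, let $\cl_\theta$ be the operator $\cl$ with $a$ replaced by $\theta a+(1-\theta)\delta I$. By Lemma \ref{comm}, $\cl_\theta$ is bounded from $\mathcal X$ to $\HH_p^{-1-\eta}(T)$. (Predictability is checked by pairing with test functions.) Lemma \ref{apriori}, applied for each $\omega$, bounds these operators from below uniformly in $\theta$. The operator $\cl_0$ is onto by (\ref{heat}), since the integral there preserves predictability. By the method of continuity (\cite{gt}, Theorem 5.2), $\cl_1=\cl$ is onto.

Take $z$ from Lemma \ref{she}, and let $w\in\mathcal X$ solve $\cl w=\Phi+a^{ij}D_{ij}z-\Delta z$. Then $u=z+w$ is a solution. Lemmas \ref{comm} and \ref{apriori} give $[w]_{1-\eta}\le C([\Phi]_{-1-\eta}+[z]_{1-\eta})$, and Lemma \ref{she} completes the estimate.
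\end{proof}

\section{SPDEs with coloured noise}

We now turn to the equation
\begin{equation}\label{spde}
du=\big[a^{ij}D_{ij}u+b^iD_iu+f(t,x,u)\big]dt+h(t,x,u)\,F(dt,x),\qquad u(0)=u_0 .
\end{equation}
The noise enters through the number
\[
\nu_{\eta,d}=\|R_{\eta,d}\|_\ch^2=\int\Gamma(dy)\,(R_{\eta,d}*R_{\eta,d})(y).
\]

\begin{lemma}\label{noise}
If $\psi\in L_p$ and $g^k=\psi v_k$, then $\|\Lambda^{-\eta}g\|_{L_p(l_2)}\le\nu_{\eta,d}^{1/2}\|\psi\|_p$.
\end{lemma}

\begin{proof}
The kernel of $\Lambda^{-\eta}$ is dominated by $R=R_{\eta,d}$, and $R(x-\cdot)\psi\in L_1$ for a.e.\ $x$. By (\ref{bessel}),
\[
|\Lambda^{-\eta}g(x)|_{l_2}^2\le\int\Gamma(dy)\int dz\,R(z)R(z+y)\,|\psi(x-z)\psi(x-z-y)| .
\]
The last factor has norm at most $\|\psi\|_p^2$ in $L_{p/2}(dx)$. Minkowski's inequality gives the result.
\end{proof}

Our assumption on the nonlinear terms is the following.

\begin{description}
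\item[(H2)] The real functions $f,h$ are $\cp\otimes\cb(\R^d)\otimes\cb(\R)$-measurable, and for all $\omega,t,x,u,u'$,
\[
|f(t,x,u)-f(t,x,u')|+|h(t,x,u)-h(t,x,u')|\le K|u-u'| .
\]
\end{description}
As in \cite{fs}, put $\overline h(t,x)=\|R_{\eta,d}(x-\cdot)h(t,\cdot,0)\|_\ch$. Expanded in the basis $\{e_k\}$, this reads
\begin{equation}\label{hbar}
\overline h(t,\cdot)=\Big(\sum_k\big|(1-\Delta)^{-\eta/2}\big(h(t,\cdot,0)v_k\big)\big|^2\Big)^{1/2}.
\end{equation}
We denote by $\cc^{\gamma_1,\gamma_2}$ the space of bounded functions that are jointly H\"older continuous, of order $\gamma_1$ in $t$ and $\gamma_2$ in $x$.

\begin{theorem}\label{main}
Let $\eta\in(0,1)$ satisfy $\nu_{\eta,d}<\infty$, let $\tau\le T$ be a stopping time, and assume (H1) and (H2). Suppose that, for some $p\in[2,\infty)$,
\begin{description}
\item[(a)] $u_0\in L_p(\Omega,\cf_0,H_p^{1-\eta-2/p})$,
\item[(b)] $\displaystyle I^p(\tau)=E\int_0^\tau\big(\|f(t,\cdot,0)\|_{-1-\eta,p}^p+\|\overline h(t,\cdot)\|_p^p\big)\,dt<\infty$.
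\end{description}
Then (\ref{spde}) has a unique solution $u\in\ch_p^{1-\eta}(\tau)$, and
\begin{equation}\label{est}
\|u\|_{\ch_p^{1-\eta}(\tau)}\le C\Big(I(\tau)+\big(E\|u_0\|_{1-\eta-2/p,p}^p\big)^{1/p}\Big),
\end{equation}
where $C$ depends only on $d,p,\eta,\alpha,\delta,K,\nu_{\eta,d}$ and $T$.

If (a) and (b) hold for every $p\ge2$, then $u$ does not depend on $p$, and a.s.\ $u\in\cc^{\gamma_1,\gamma_2}([0,\tau]\times\R^d)$ for all $\gamma_1\in(0,\frac{1-\eta}2)$ and $\gamma_2\in(0,1-\eta)$.
\end{theorem}

\begin{proof}
Take $e^{-\lambda t}u$ as the new unknown. This adds $-\lambda u$ to the drift and replaces $f$ by $e^{-\lambda t}f(t,x,e^{\lambda t}u)$, and likewise for $h$. It preserves (H2) and does not increase $I(\tau)$. It is therefore enough to treat the modified equation for one $\lambda\ge\lambda_0$.

{\bf Step 1}: \emph{Existence, uniqueness and (\ref{est}).} For $u\in\HH_p^0(\tau)$ put
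\[
\Phi(u)=D_i(b^iu)-uD_ib^i+f(\cdot,u),\qquad g^k(u)=h(\cdot,u)v_k .
\]
The first two terms of $\Phi(u)$ equal $b^iD_iu$. By (b) and (\ref{hbar}), $\Phi(0)\in\HH_p^{-1-\eta}(\tau)$ and $g(0)\in\HH_p^{-\eta}(\tau,l_2)$, with norms at most $I(\tau)$. By (H1), (H2), (\ref{smooth}), (\ref{riesz}) and Lemma \ref{noise},
\begin{equation}\label{lip}
[\Phi(u)-\Phi(u')]_{-1-\eta}+[g(u)-g(u')]_{-\eta}\le C[u-u']_0 .
\end{equation}
Let $\ct u$ be the solution in Proposition \ref{linear} with data $u_0$, $\Phi(u)$, $g(u)$. The solutions of the modified equation are exactly the fixed points of $\ct$ in $\HH_p^0(\tau)$. We have
\[
\lambda^{\frac{1-\eta}2}[\ct u-\ct u']_0\le[\ct u-\ct u']_{1-\eta}\le C_1[u-u']_0,
\]
where $C_1$ does not depend on $\lambda$. Fix $\lambda\ge\lambda_0$ with $\lambda^{(1-\eta)/2}\ge2C_1$. From here on, constants may depend on this $\lambda$ and on $T$.

The map $\ct$ is a contraction, so it has a unique fixed point $u$. Moreover,
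\[
[u]_{1-\eta}\le[\ct0]_{1-\eta}+C_1[u]_0\le[\ct0]_{1-\eta}+\tfrac12[u]_{1-\eta},
\]
so $[u]_{1-\eta}\le C(I(\tau)+[u_0])$. Lemma \ref{comm} and (\ref{lip}) give the same bound for the drift and the diffusion coefficient of $u$. This proves (\ref{est}).

{\bf Step 2}: \emph{Independence of $p$.} Suppose that (a) and (b) hold for two exponents, and take $\lambda$ large enough for both. Formula (\ref{z}) and the inverse of $\cl_0$ do not involve $p$. So the method of continuity and the contraction argument apply in the intersections of the corresponding spaces, with the sums of the norms. They produce a solution belonging to both classes. By uniqueness, the two solutions coincide.

{\bf Step 3}: \emph{H\"older continuity.} By Proposition \ref{linear}, $u$ extends to an element of $\ch_p^{1-\eta}(T)$, say with $du=\Psi\,dt+g^kdW^k$. Let $0<\sigma<1-\eta$ and $\theta=\frac12(1-\eta-\sigma)$. For $0<r<T$, write
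\[
u(t+r)-u(t)=(1-S_r)\big(u(t+r)-u(t)\big)+S_r\int_t^{t+r}\!\Psi\,ds+S_r\int_t^{t+r}\!g^k\,dW^k .
\]
Use (\ref{smooth}) and the identity $\Lambda^{-2\theta}(1-S_r)=\int_0^r\Lambda^{2-2\theta}S_s\,ds$. They show that the three operators
\[
1-S_r:H_p^{1-\eta}\to H_p^\sigma,\qquad S_r:H_p^{-1-\eta}\to H_p^\sigma,\qquad S_r:H_p^{-\eta}\to H_p^\sigma
\]
have norms at most $Cr^\theta$, $Cr^{\theta-1}$ and $Cr^{\theta-1/2}$, respectively. In $L_p(\Omega\times(0,T-r))$, the drift integral has $H_p^{-1-\eta}$-norm $O(r)$. By (\ref{bdg}), the stochastic integral has $H_p^{-\eta}$-norm $O(r^{1/2})$. Hence
\[
E\int_0^{T-r}\|u(t+r)-u(t)\|_{\sigma,p}^p\,dt\le Cr^{\theta p}\|u\|^p_{\ch_p^{1-\eta}(T)} .
\]
Thus (\ref{slobo}) holds a.s.\ with $X=H_p^\sigma$, for every $\kappa<\theta$. If also $\kappa>1/p$, then a.s.\ $u\in\cc^{\kappa-1/p}([0,T];H_p^\sigma)$. No times are exceptional, because $u$ is continuous in $H_p^{-1-\eta}$.

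Let $\beta,\gamma\ge0$ satisfy $2\beta+\gamma<1-\eta-\frac{d+2}p$. We can choose $\kappa>\beta+1/p$ and $\sigma>\gamma+d/p$ with $2\kappa+\sigma<1-\eta$. It follows that
\[
u\in\cc^\beta\big([0,T];\cc^\gamma(\R^d)\big)\quad\text{a.s.}
\]
For large $p$, both $(\beta,\gamma)=(\gamma_1,0)$ and $(\beta,\gamma)=(0,\gamma_2)$ are admissible. Together they give $u\in\cc^{\gamma_1,\gamma_2}([0,\tau]\times\R^d)$ a.s. A countable sequence of exponents suffices to cover all $\gamma_1,\gamma_2$.
\end{proof}

\begin{remark}\label{remalpha}
Hypothesis (H1) of \cite{fs} is printed with $\alpha\in(\frac32,2)$. The proof there takes $\alpha=1+\eta+\gamma$ with $\gamma>0$, as Theorem 5.1 of \cite{k99} requires, and this is our condition. It cannot be dropped. Let $d=1$, $p=2$ and $m=1+\eta$.

If $1<\alpha\le m$, the function $a=1+\varepsilon\sum_{j\ge1}2^{-j\alpha}\cos(2^jx)$ belongs to $\cc^\alpha$ but is not locally in $H_2^m$. The term $(D^2u,a\phi)$ is then undefined for general $u\in H_2^{1-\eta}$.

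If $1<\alpha<m$, estimate (\ref{est}) fails even for smooth coefficients. Take $\tau=1$, $b=h=u_0=0$ and $a_N=1+\frac12N^{-\alpha}\cos Nx$, which is bounded in $\cc^\alpha$. Fix a nonzero $\chi\in\cc_0^\infty$, let $w$ solve $\partial_tw=D^2w+t\chi/4$ with $w(0)=0$, and put
\[
u_N=tN^{m-2}\chi\cos Nx-N^{m-\alpha}w .
\]
For a Schwartz function $\phi$, the products $\phi\cos Nx$ and $\phi\sin Nx$ are $O(N^{-m})$ in $H_2^{-m}$. Hence $\partial_t-a_ND^2$ maps each of the two terms $tN^{m-2}\chi\cos Nx$ and $N^{m-\alpha}w$ to $N^{m-\alpha}t\chi/4+O(1)$ in $L_2(0,1;H_2^{-m})$. So $f_N=\partial_tu_N-a_ND^2u_N$ is bounded in that space, while $D^2u_N$ is not.
\end{remark}

\begin{remark}\label{remtau}
The bound $\tau\le T$ is implicit in \cite{fs}, where the constant in the quoted Theorem 2 depends on $T$. For $\tau=\infty$ no estimate (\ref{est}) is possible: with $a=I$, $b=h=0$ and $f=u$, the solution is $e^tP_tu_0$. For an arbitrary stopping time, Theorem \ref{main} applies to each $\tau\wedge T$. This gives existence and uniqueness up to $\tau$, and H\"older continuity on $[0,\tau]\times\R^d$ on the event $\{\tau<\infty\}$.
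\end{remark}

\end{document}
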